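\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Kl}{Kl}
\DeclareMathOperator{\Nm}{N}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varpi}
\newcommand{\one}{\mathbf 1}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\calB}{\mathcal B}
\newcommand{\calJ}{\mathcal J}
\newcommand{\calL}{\mathcal L}
\newcommand{\calM}{\mathcal M}
\newcommand{\calO}{\mathcal O}
\newcommand{\calP}{\mathcal P}
\newcommand{\mf}{\mathfrak}
\newcommand{\sx}{\mathsf x}
\newcommand{\sy}{\mathsf y}
\newcommand{\sv}{\mathsf v}
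\newcommand{\norm}[1]{\lVert#1\rVert}

\title[Kloosterman sign changes on products of two primes]
{Sign changes of Kloosterman sums on products of two primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11L05; Secondary 11N32, 11N36, 11B30}
\keywords{Kloosterman sums, sign changes, products of two primes,
Maynard--Tao sieve, binary quadratic forms, Gowers norms}

\begin{document}

\begin{abstract}
We prove that, for almost every fixed integer \(a\), the Kloosterman sum
\(\Kl(a;n)\) takes each sign infinitely often as \(n\) runs over the
products of two distinct primes. At most \(O(N/\log N)\) integers
\(|a|\leq N\) are exceptional. The result is unconditional and uses no
spectral theory. It rests on a relation between the signs at four such
moduli, which holds when two binary quadratic forms are prime at the
same pair of primes. We find these pairs by combining the Maynard--Tao
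sieve with the method of Green and Sawhney.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Statement of the results}

For coprime integers \(a\) and \(n\geq1\), write
\[
  \Kl(a;n)=\frac1{\sqrt n}\sum_{\substack{x\bmod n\\(x,n)=1}}
  \e\!\left(\frac{ax+\overline x}{n}\right),
  \qquad \e(z)=\exp(2\pi iz).
\]
A fraction in the first argument is to be read modulo \(n\).

Fix \(a\neq0\). Katz's horizontal Sato--Tate conjecture~\cite{Katz80}
predicts that the real numbers \(\Kl(a;p)\) are positive for half of the
primes \(p\) and negative for the other half. There is no \(a\) for
which both signs are known to occur infinitely often. Fouvry and
Michel~\cite{FM} showed that \(\Kl(1;n)\) takes both signs infinitely
often on square-free \(n\) with at most \(23\) prime factors. The number
\(23\) was lowered to \(18\) by Sivak-Fischler~\cite{Sivak}, \(15\) by
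Matom\"aki~\cite{Matomaki}, \(10\) and \(7\) by Xi~\cite{Xi}, \(6\) by
Zhang and Zhong~\cite{ZZ}, \(5\) by Xiao~\cite{Xiao}, and \(4\) by Xiao
and Li~\cite{XL}. The present record is \(3\). It is due to Matom\"aki
and Xi~\cite{MX}, to Liu, and to Hu, Liu and Zhang; see
\cite[Section~1.1]{LZ}. Li and Zhong~\cite{LZ} have obtained sign changes
on products of exactly three primes.

For products of two primes, Drappeau and Maynard~\cite{DM} deduced sign
changes from the existence of exceptional zeros of Dirichlet
\(L\)-functions. To our knowledge there has been no unconditional result
for any value of \(a\). We settle the two-prime problem for almost all
\(a\).

For \(\sigma\in\{+1,-1\}\), let \(\mathcal N_\sigma(a;X)\) count the
\(n\leq X\) that are products of two distinct primes not dividing \(a\)
and satisfy \(\sigma\Kl(a;n)>0\).

\begin{theorem}\label{thm:main}
Let \(N\geq2\). For all but \(O(N/\log N)\) integers \(0<|a|\leq N\), the
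sum \(\Kl(a;n)\) is positive for infinitely many products \(n\) of two
distinct primes, and negative for infinitely many.

More precisely, if \(\eps>0\) and \(X\) is large in terms of \(N\) and
\(\eps\), then
\begin{equation}\label{eq:count}
  \min\{\mathcal N_{+1}(a;X),\mathcal N_{-1}(a;X)\}\geq X^{2/3-\eps}
\end{equation}
for all but \(O(N/\log N)\) of these \(a\). The implied constants are
absolute.
\end{theorem}

Here \(a\) stays fixed while the modulus tends to infinity. The theorem
follows from a statement about a bounded number of parameters.

\begin{theorem}\label{thm:product}
There is an absolute constant \(k\) with the following property. Let
\(2k+1<\ell_0<\ell_1<\dots<\ell_k\) be primes in one residue class modulo
\(W_0=144\prod_{5\leq p\leq2k+1}p\). Let \(\calM\) be a set of \(3k\)
nonzero integers, and let \(\eps>0\). For every sufficiently large \(X\),
at least one of the integers
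\[
  a=m\ell_i\qquad(m\in\calM,\ 0\leq i\leq k)
\]
satisfies~\eqref{eq:count}.
\end{theorem}

The method has two limitations. It compares several parameters, so it
does not decide the question for a prescribed \(a\); in particular, the
case \(a=1\) remains open. Also, the count in~\eqref{eq:count} is smaller
than the count \(\gg X/\log X\) known for at most three prime factors.

\subsection{Main ideas of the proof}

The argument of Fouvry and Michel bounds a signed sum by the Kuznetsov
formula and compares it with a sum of absolute values. We look instead
for moduli whose Kloosterman sums share local factors. Shared factors
also appear in the three-prime construction of Li and Zhong~\cite{LZ},
where they come from linear forms in primes. Ours come from quadratic
forms.

Suppose that \(p\), \(q\) and \(r_i=(\ell_ip^2-\ell_0q^2)/24\) are large
primes. The sums \(\Kl(m\ell_0;pr_i)\) and \(\Kl(m\ell_i;qr_i)\) then have
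the same factor at \(r_i\). Moreover, the factor of the first sum at
\(p\) does not depend on \(i\). If \(r_j\) is also prime, it follows that
\[
  \Kl(m\ell_0;pr_i)\Kl(m\ell_i;qr_i)\Kl(m\ell_0;pr_j)\Kl(m\ell_j;qr_j)
\]
has the sign of
\begin{equation}\label{eq:intro}
  \Kl\!\left(\frac{576m}{\ell_ip^4};q\right)
  \Kl\!\left(\frac{576m}{\ell_jp^4};q\right).
\end{equation}
Only the modulus \(q\) is left, and \(p\) has become a free variable. If
every parameter \(m\ell_i\) had eventually constant sign, the sign
of~\eqref{eq:intro} would be prescribed for all \(m\in\calM\). By vertical
equidistribution, this confines \(p\) to a proportion \(O(2^{-k})\) of the
classes modulo \(q\).

We contradict this by constructing a Maynard--Tao weight on the pairs
\((p,q)\) under which two of \(r_1,\dots,r_k\) are prime with probability
\(\gg1/k\). This requires a count of prime values of a quadratic form at
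prime arguments. Green and Sawhney~\cite{GS} obtained such a count for
\(x^2+ny^2\) by controlling Type~II sums with Gowers norms; see
also~\cite{AW}. We follow their strategy, but our forms are indefinite
and our sums carry a sieve weight whose level is a power of the
variables. We therefore prove the required estimates in full. The extra
step is to show that only the part of the weight with conductor up to a
power of the logarithm contributes.

\subsection{Organization of the paper}
Section~\ref{sec:setup} contains the sign relation and the weights, and
states the lower bound for prime values, Proposition~\ref{prop:primes}.
Section~\ref{sec:signs} bounds the mass of the pairs with prescribed
signs. Sections~\ref{sec:concat}--\ref{sec:main} prove
Proposition~\ref{prop:primes}, and Section~\ref{sec:proof} deduces the two
theorems.

\section{Sieve framework and the sign relation}\label{sec:setup}

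\subsection{Quadratic forms and signs}

Let \(\ell_0,\dots,\ell_k\) and \(\calM\) be as in
Theorem~\ref{thm:product}. The value of \(k\) is chosen in
Section~\ref{subsec:weights}. Implied constants may depend on these data,
as may the constant \(C\), which can change from line to line. The letter
\(\vp\) denotes a prime. Put
\[
  Q_i(x,y)=\frac{\ell_ix^2-\ell_0y^2}{24}\quad(1\leq i\leq k),
  \qquad Q_0(x,y)=xy.
\]
Let \(Y\to\infty\), and set
\[
  \calL=\log Y,\qquad
  W=24\,\ell_1\cdots\ell_k\prod_{\vp\leq\log\log\log Y}\vp .
\]
Thus \(W=\calL^{o(1)}\), and any fixed prime divides \(W\) once \(Y\) is
large. We call a quantity \emph{negligible} if it is
\(O_A(Y^2\calL^{-A})\) for every \(A\).

There is an integer \(x_0\) such that \(x_0\) and all \(Q_i(x_0,1)\) are
integers coprime to \(W\). Indeed, \(x_0\equiv5\pmod{144}\) gives
\(Q_i(x_0,1)\equiv\ell_0\pmod6\) for \(i\geq1\). For \(5\leq\vp\leq2k+1\)
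we take \(x_0\equiv2\pmod\vp\). For larger \(\vp\), the polynomial
\(x\prod_{i\geq1}(\ell_ix^2-\ell_0)\) is nonzero modulo \(\vp\) and has
degree less than \(\vp\), so it has a non-root. Define
\[
  \calB=\{(x,y)\in\Z^2:\ 3Y<x\leq4Y,\ Y<y\leq2Y,\
  (x,y)\equiv(x_0,1)\bmod W\}.
\]
For \(v=(x,y)\in\calB\) and \(1\leq i\leq k\), the numbers \(x,y,Q_i(v)\)
are integers coprime to \(W\), and \(Q_i(v)\asymp Y^2\). Let \(\calP\) be
the set of pairs of primes in \(\calB\).

\begin{lemma}\label{lem:sign}
Let \(Y\) be large, \((p,q)\in\calP\), \(m\in\calM\) and \(1\leq i\leq k\).
If \(r=Q_i(p,q)\) is prime, then \(\Kl(m\ell_0;pr)\Kl(m\ell_i;qr)\) is
nonzero and has the sign of
\[
  \Kl\!\left(\frac{576m}{\ell_0q^4};p\right)
  \Kl\!\left(\frac{576m}{\ell_ip^4};q\right).
\]
\end{lemma}

\begin{proof}
By twisted multiplicativity,
\begin{align*}
  \Kl(m\ell_0;pr)&=\Kl(m\ell_0/r^2;p)\Kl(m\ell_0/p^2;r),\\
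  \Kl(m\ell_i;qr)&=\Kl(m\ell_i/r^2;q)\Kl(m\ell_i/q^2;r).
\end{align*}
The factors at \(r\) are equal, since \(\ell_ip^2\equiv\ell_0q^2\pmod r\).
In the other two we substitute \(24r\equiv-\ell_0q^2\pmod p\) and
\(24r\equiv\ell_ip^2\pmod q\). No factor vanishes, because
\(\sqrt\vp\,\Kl(b;\vp)\equiv-1\) modulo the prime \(1-\e(1/\vp)\) of
\(\Z[\e(1/\vp)]\).
\end{proof}

\subsection{Weights}\label{subsec:weights}

Let \(\mathcal F=\{x,y,Q_1,\dots,Q_k\}\). For \(P\in\mathcal F\) and
\(\vp\nmid W\), let \(n_P(\vp)\) be the number of zeros of \(P\) in
\(\mathbb P^1(\F_\vp)\). Let \(\zeta_P\) be the Dedekind zeta function of
the splitting field of \(P\), with the Euler factors above \(W\) removed,
and let \(\kappa_P\) be its residue at \(1\). Our unit of mass is
\[
  V=\frac{Y^2}{W^2}\prod_{P\in\mathcal F}\frac1{\kappa_P\calL}
  \gg Y^2\calL^{-k-3}.
\]
For real \(F\in C_c^\infty(\mathbb R^n)\), put
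\(I(F)=\int_{[0,\infty)^n}(\partial_1\cdots\partial_nF)^2\). The next
lemma is a variant of \cite[Lemma~4.1]{Polymath}.

\begin{lemma}\label{lem:mean}
Let \(P_1,\dots,P_n\in\mathcal F\) be distinct. For \(j\leq n\) and
\(\vp\nmid W\), let \(A_{j,\vp}\) be events, with the families attached to
different primes independent. Suppose that
\[
  \Pr(A_{j,\vp})=\frac{n_{P_j}(\vp)}{\vp}+O(\vp^{-2}),\qquad
  \Pr(A_{j,\vp}\cap A_{j',\vp})\ll\vp^{-2}\quad(j\neq j').
\]
Then, for fixed \(F\) and with \(e_1,\dots,e_n\) coprime to \(W\),
\[
  \E\biggl(\sum_{e_1,\dots,e_n}
  F\Bigl(\frac{\log e_1}{\calL},\dots,\frac{\log e_n}{\calL}\Bigr)
  \prod_{j}\mu(e_j)\prod_{\vp\mid e_j}\one_{A_{j,\vp}}\biggr)^2
  =\frac{I(F)+o(1)}{\prod_j(\kappa_{P_j}\calL)}.
\]
\end{lemma}

\begin{proof}
Write \(F(t)=\int\widehat F(u)\prod_j\exp(-t_j(1+iu_j))\,du\), with
\(\widehat F\) rapidly decreasing. Put \(s_j=(1+iu_j)/\calL\), and define
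\(s_j'\) from \(u'\) in the same way. The expectation is the integral of
\(\widehat F(u)\widehat F(u')\) against
\[
  \prod_{\vp\nmid W}\biggl(1-\sum_j\frac{n_{P_j}(\vp)}{\vp}
  \bigl(\vp^{-s_j}+\vp^{-s_j'}-\vp^{-s_j-s_j'}\bigr)+O(\vp^{-2})\biggr).
\]
The expansion converges absolutely and is \(O(\calL^C)\), so we may
restrict to \(|u|,|u'|\leq\calL^{1/2}\). There the product equals
\[
  (1+o(1))\prod_j
  \frac{\zeta_{P_j}(1+s_j+s_j')}{\zeta_{P_j}(1+s_j)\zeta_{P_j}(1+s_j')}
  =(1+o(1))\prod_j
  \frac{(1+iu_j)(1+iu_j')}{\kappa_{P_j}\calL\,(2+iu_j+iu_j')}.
\]
Extend the integral again, and write \((2+iu_j+iu_j')^{-1}\) as
\(\int_0^\infty\exp(-t_j(2+iu_j+iu_j'))\,dt_j\). This produces \(I(F)\).
\end{proof}

Fix a real \(\psi\in C_c^\infty(\mathbb R)\) with \(\psi(0)=1\) and
\(\psi(t)=0\) for \(t\geq1/100\). Put
\[
  \nu(n)=\biggl(\sum_{e\mid n}\mu(e)
  \psi\Bigl(\frac{\log e}{\calL}\Bigr)\biggr)^2 .
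\]
Then \(\nu(n)=1\) if \(n\) has no prime factor up to \(Y^{1/100}\). Define
the absolute constants
\[
  c_0=I(\psi)\geq100,\qquad \eta=\frac1{12c_0^3},\qquad
  \theta=\frac{\eta}{1000},
\]
and put \(Z=Y^{1-\eta}\).

Maynard~\cite[Proposition~4.3]{Maynard} showed that, for large \(k\), there
is a function \(\Psi\) supported on \(\{t\in[0,\infty)^k:\sum t_j\leq1\}\)
with
\[
  \sum_{i=1}^k\int\Bigl(\int\Psi\,dt_i\Bigr)^2\prod_{j\neq i}dt_j
  >(\log k-2\log\log k-2)\int\Psi^2 .
\]
By approximation in \(L^2\) we may take \(\Psi\) smooth. Let
\(F\in C_c^\infty(\mathbb R^k)\) agree on \([0,\infty)^k\) with
\(t\mapsto\int_{u_1\geq t_1,\dots,u_k\geq t_k}\Psi(u/\theta)\,du\). Write
\(I=I(F)\) and \(J_i=I(F|_{t_i=0})\). The dilation multiplies Maynard's
ratio by \(\theta\). We can therefore fix an absolute \(k\geq10\) such that
\begin{equation}\label{eq:ratio}
  J_1+\dots+J_k>8c_0^2I>0.
\end{equation}

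For \(0\leq j\leq k\) and \(\vp\nmid W\), let \(E_{j,\vp}\) be the set of
\emph{nonzero} \(v\in\F_\vp^2\) with \(Q_j(v)=0\). For large \(Y\) these
\(k+1\) sets are disjoint, and each lies in at most two lines. For
square-free \(e\) coprime to \(W\), let \(\one_{j,e}(v)\) indicate that
\(v\bmod\vp\in E_{j,\vp}\) for all \(\vp\mid e\). Our weight is
\[
  w(v)=\biggl(\sum_{(e_1\cdots e_k,W)=1}
  F\Bigl(\frac{\log e_1}{\calL},\dots,\frac{\log e_k}{\calL}\Bigr)
  \prod_{j=1}^k\mu(e_j)\one_{j,e_j}(v)\biggr)^2 .
\]
Only terms with \(e_1\cdots e_k\leq Y^\theta\) occur. Define \(w_i\) in the
same way, with the extra condition \(e_i=1\). On \(\calB\) we have
\(w,w_i\leq Y^{o(1)}\), and \(w(v)=w_i(v)\) whenever \(Q_i(v)\) is prime.

\subsection{The sieve masses}

\begin{lemma}\label{lem:upper}
We have
\begin{equation}\label{eq:total}
  \sum_{v\in\calB}\nu(x)\nu(y)w(v)=(c_0^2I+o(1))V,
\end{equation}
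and, for \(1\leq i\leq k\),
\begin{equation}\label{eq:gap}
  \sum_{\substack{Z<r\leq Y\calL\\ r\ \mathrm{prime}}}\
  \sum_{\substack{v\in\calB\\ r\mid Q_i(v),\ r\nmid y}}
  \nu(x)\nu(y)\nu(Q_i(v))w_i(v)\leq\Bigl(\frac{J_i}4+o(1)\Bigr)V.
\end{equation}
\end{lemma}

\begin{proof}
Each summand expands into \(O(Y^{0.07})\) bounded functions, each periodic
to a modulus \(d\leq Y^{0.07}\) coprime to \(W\). Hence the left side
of~\eqref{eq:total} is \(Y^2/W^2\) times the mean value of the summand,
with error \(O(Y^{1.2})\). Lemma~\ref{lem:mean} evaluates this mean.

In~\eqref{eq:gap}, the point \(v\) lies in one of at most two lattices of
index \(r\) on which \(r\mid\ell_ix^2-\ell_0y^2\). This form has no
nontrivial integer zero, so nonzero vectors of these lattices have length
\(\gg\sqrt r\). A class modulo \(dW\) therefore meets such a lattice in
\(Y^2/(rd^2W^2)+O(Y/\sqrt r)\) points of a square of side \(Y\). The errors
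sum to \(O(Y^{1.8})\). By Lemma~\ref{lem:mean}, the main terms sum to at
most
\[
  (c_0^3J_i+o(1))V\sum_{\substack{Z<r\leq Y\calL\\ r\ \mathrm{prime}}}
  \frac2r\leq(3\eta c_0^3J_i+o(1))V. \qedhere
\]
\end{proof}

The following lower bound is proved in Section~\ref{sec:main}.

\begin{proposition}\label{prop:primes}
For \(1\leq i\leq k\),
\[
  \sum_{\substack{(p,q)\in\calP\\ Q_i(p,q)\ \mathrm{prime}}}w(p,q)
  \geq\Bigl(\frac{J_i}4+o(1)\Bigr)V.
\]
\end{proposition}

\section{Mass of the pairs with prescribed signs}\label{sec:signs}

Let \(\mu_{\mathrm{ST}}\) be the measure
\((2\pi)^{-1}\sqrt{4-t^2}\,dt\) on \([-2,2]\).

\begin{lemma}\label{lem:katz}
Fix a polynomial \(\Phi\) in \(n\) variables. Let \(q\) be an odd prime, let
\(c_1,\dots,c_n\in\F_q^\times\) be distinct, and let \(\mathcal I\) be an
arithmetic progression with at most \(q\) terms and difference coprime to
\(q\). Then
\[
  \sum_{x\in\mathcal I,\ q\nmid x}
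  \Phi\bigl(\Kl(c_1/x^4;q),\dots,\Kl(c_n/x^4;q)\bigr)
  =|\mathcal I|\int\Phi\,d\mu_{\mathrm{ST}}^{\otimes n}
  +O_\Phi(\sqrt q\log q).
\]
\end{lemma}

\begin{proof}
Expand \(\Phi\) in the products \(\prod_sU_{j_s}(t_s/2)\) of Chebyshev
polynomials of the second kind, and complete the sum. It suffices to know
that
\[
  \sum_{x\in\F_q^\times}\e(hx/q)\prod_sU_{j_s}
  \bigl(\tfrac12\Kl(c_s/x^4;q)\bigr)\ll_{j_1,\dots,j_n}\sqrt q
\]
for all \(h\), when some \(j_s>0\). This is \cite[Lemma~4.1]{LZ}, and we
recall why it holds. The \(n\) multiplicative translates of the Kloosterman
sheaf have joint geometric monodromy group \(\mathrm{SL}_2^n\)
\cite{Katz88,FKM}. This group is connected, so it is unchanged under
pullback by \(x\mapsto x^{-4}\). The summand is therefore, up to sign, the
trace function of a geometrically irreducible sheaf of weight zero, rank
at least two and bounded conductor. Deligne's theorem gives the bound.
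\end{proof}

\begin{proposition}\label{prop:signs}
Let \(1\leq i<j\leq k\), and let \(\epsilon_m\in\{\pm1\}\) for
\(m\in\calM\). The total weight \(w\) of the pairs \((p,q)\in\calP\) such
that
\begin{equation}\label{eq:prescribed}
  \epsilon_m\Kl\!\left(\frac{576m}{\ell_ip^4};q\right)
  \Kl\!\left(\frac{576m}{\ell_jp^4};q\right)>0
  \quad\text{for all }m\in\calM
\end{equation}
is at most \((2^{1-k}c_0^2I+o(1))V\).
\end{proposition}

\begin{proof}
For each \(m\), at most two \(m'\) satisfy
\(m'/m=(\ell_i/\ell_j)^{\pm1}\). We can thus select \(k\) elements of
\(\calM\) for which the \(2k\) rationals \(576m/\ell_i\), \(576m/\ell_j\)
are distinct. They remain distinct and nonzero modulo every large \(q\).

The corresponding \(k\) conditions~\eqref{eq:prescribed} define a subset of
\([-2,2]^{2k}\) whose closure has measure \(2^{-k}\). Choose a polynomial
\(\Phi\) that is nonnegative on the cube, is at least \(1\) on this subset,
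and has integral at most \(2^{1-k}\). Majorize the conditions by \(\Phi\),
and the primality of \(p=x\) by \(\nu(x)\one_{q\nmid x}\).

For fixed \(q\), the function \(\nu(x)w(x,q)\one_\calB(x,q)\) is a
combination, with bounded coefficients, of \(O(Y^{0.1})\) indicators of
progressions as in Lemma~\ref{lem:katz}. The mass in question is therefore
at most
\[
  2^{1-k}\sum_{\substack{(x,q)\in\calB\\ q\ \mathrm{prime}}}\nu(x)w(x,q)
  +O(Y^{1.7}).
\]
Since \(\nu(q)=1\), the result follows from~\eqref{eq:total}.
\end{proof}

\section{Concatenation of box norms}\label{sec:concat}

Concatenation was introduced by Tao and Ziegler~\cite{TZ}. The results of
this section are variants of the quantitative statements of Kravitz, Kuca
and Leng~\cite{KKL} and of Green and Sawhney~\cite{GS}. We prove the form
that we need.

\subsection{Box norms and uniform functions}

For a real function \(H\) on a product of \(s\) finite probability spaces,
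define
\[
  \norm H_\square^{2^s}=\E_{h^0,h^1}\prod_{\om\in\{0,1\}^s}H(h^\om),
  \qquad h^\om=(h_1^{\om_1},\dots,h_s^{\om_s}).
\]
This is a seminorm. We shall use the standard inequalities
\begin{equation}\label{eq:box}
  |\E\,BH|\leq\norm{BH}_\square\leq\norm H_\square .
\end{equation}
They hold when \(B\) is a product of functions with values in \([-1,1]\),
each independent of at least one of the \(s\) variables.

Let \(G\) be the cyclic group of order \(\lfloor C_1Y\rfloor\), where \(C_1\)
is a sufficiently large constant. For \(f:G\to\mathbb R\) and probability
measures \(\lambda_1,\dots,\lambda_s\) on \(G\), put
\[
  \norm f_{\lambda_1,\dots,\lambda_s}^{2^s}
  =\E_{x\in G}\norm{f(x+|h|)}_\square^{2^s},
  \qquad |h|=h_1+\dots+h_s,
\]
where \(h_j\) has law \(\lambda_j\). Uniform measures give the Gowers norm
\(\norm f_{U^s(G)}\). Let \(\widetilde\lambda\) be the law of the difference
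of two independent samples from \(\lambda\). For \(s\geq2\),
\begin{equation}\label{eq:recursion}
  \norm f_{\lambda_1,\dots,\lambda_s}^{2^s}
  =\sum_{g\in G}\widetilde\lambda_1(g)
  \norm{f\cdot f(\cdot+g)}_{\lambda_2,\dots,\lambda_s}^{2^{s-1}}.
\end{equation}
The terms are nonnegative and
\(\widetilde\lambda(g)\leq\widetilde\lambda(0)\). Replacing the measures by
uniform ones in turn, we get
\begin{equation}\label{eq:dominate}
  \norm f_{\lambda_1,\dots,\lambda_s}
  \leq\norm f_{U^s(G)}\prod_{j=1}^s
  \bigl(|G|\widetilde\lambda_j(0)\bigr)^{1/2^s}.
\end{equation}

Call a function \(f\) on \(\Z\), supported in \([1,O(Y)]\), \emph{uniform} if
\[
  \sum_{x\in\Z}\sum_{h\in\Z^s}\prod_{\om\in\{0,1\}^s}f(x+\om\cdot h)
  \ll_{s,A}Y^{s+1}\calL^{-A}\qquad\text{for all }s\geq2,\ A>0.
\]
Equivalently, \(\norm f_{U^s(G)}\ll_{s,A}\calL^{-A}\). Uniformity is
preserved when the support is dilated by a fixed integer. It is also
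preserved under restriction to a progression of length \(O(Y)\). Indeed, the
Fourier transform of such a progression has \(L^1\)-norm \(O(\calL)\), and
the Gowers norms are invariant under modulation. In particular, a uniform
function has sum \(O_A(Y\calL^{-A})\) over any progression.

Put \(z_0=\exp((\log4Y)^{1/10})\) and
\(\gamma=\prod_{\vp<z_0}(1-1/\vp)^{-1}\). Let \(\Lambda^\sharp(n)=\gamma\) if
\(n\) has no prime factor below \(z_0\), and \(\Lambda^\sharp(n)=0\)
otherwise. We quote the following theorem of Leng, which relies on the
inverse theorem of Leng, Sah and Sawhney~\cite{LSS}.

\begin{lemma}\label{lem:leng}
The function \((\Lambda-\Lambda^\sharp)\one_{[1,4Y]}\) is uniform.
\end{lemma}

This is \cite[Theorem~6]{Leng}, combined with \cite[Theorem~2.5]{TT} and
Siegel's theorem to remove the exceptional character; see also
\cite[Section~4]{MTW}.

\subsection{Joining two directions}

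For \(\mathbf n\in\Z^r\) and an integer \(T\geq1\), let
\(\lambda(\mathbf n;T)\) be the law of \(\sum_jn_jg_j\), where the \(g_j\) are
independent and uniform on \(\{0,\dots,T-1\}\). In what follows \(t\) is a
random variable with finitely many values, and \(t'\) is an independent copy.

\begin{lemma}\label{lem:double}
Fix \(r,s\geq1\). Let \(f:G\to[-1,1]\), let \(\mathbf n_t\in\Z^r\), and let
\(\boldsymbol\lambda_t\) be a list of \(s\) measures. If
\(\E_t\norm f_{\lambda(\mathbf n_t;T),\boldsymbol\lambda_t}\geq\delta>0\),
then
\[
  \E_{t,t'}\norm f_{\lambda(\mathbf n_t,\mathbf n_{t'};T'),
  \boldsymbol\lambda_t,\boldsymbol\lambda_{t'}}\gg\delta^{C}
\]
for some \(T'=T'(\delta,r,s,T)\) with \(\delta^CT\ll T'\leq T\). The
constants depend only on \(r\) and \(s\).
\end{lemma}

\begin{proof}
Put \(\delta_1=\delta^{2^{s+1}}\) and \(\Pi(x)=\prod_\om f(x+|h^\om|)\), where
\(h^0,h^1\) are sampled from \(\boldsymbol\lambda_t\). By H\"older's
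inequality,
\[
  \E_t\E_{h^0,h^1}\E_x\,\Pi(x)\,
  \bigl(\Pi*\widetilde\lambda(\mathbf n_t;T)\bigr)(x)\geq\delta_1 .
\]
For each \(t\), fix a value of \(h^1\) that does at least as well as the
average, and write \(h=h^0\). Then \(\Pi(x)=f(x+|h|)B_t(x,h)\), where \(B_t\)
is a product as in~\eqref{eq:box}. Denote the convolution by \(u_t(x,h)\). It
is bounded by \(1\), and changes by at most \(2/T\) when \(x\) is shifted by
an entry of \(\mathbf n_t\).

Replace \(x\) by \(x-|h|\) and remove \(f(x)\) by the Cauchy--Schwarz
inequality. After a further translation we obtain
\[
  \E_{t,t'}\E_{x,h,h'}\,(B_tu_t)(x+|h'|,h)\,(B_{t'}u_{t'})(x+|h|,h')
  \geq\delta_1^2 .
\]
Apply~\eqref{eq:box} in the \(2s\) variables \((h,h')\), and then H\"older's
inequality. With \(\delta_2=\delta_1^{2\cdot4^s}\), this gives
\(\E\,\E_xU(x)U'(x)\geq\delta_2\), where
\[
  U(x)=\prod_{\om,\om'}u_t(x+|h'^{\om'}|,h^\om),\qquad
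  U'(x)=\prod_{\om,\om'}u_{t'}(x+|h^\om|,h'^{\om'}).
\]
Take \(T'=\lceil\delta_2T/(8r4^s)\rceil\), and sample \(g\) from
\(\lambda(\mathbf n_t;T')\) and \(g'\) from \(\lambda(\mathbf n_{t'};T')\).
Both \(|U(x+g)-U(x)|\) and \(|U'(x-g')-U'(x)|\) are at most \(\delta_2/4\).
Hence \(\E\,\E_xU'(x)\E_{g,g'}U(x+g+g')\geq\delta_2/2\), and so
\[
  \frac{\delta_2^2}4\leq\E\,\E_x\bigl(\E_{g,g'}U(x+g+g')\bigr)^2
  =\E_{t,t'}\E_x\norm{u_t(x+g''+|h'|,h)}_\square^{2^{2s+1}}.
\]
The last box norm is taken in the \(2s+1\) variables \(g''=g+g'\), \(h\),
\(h'\).

The function \(u_t\) is an average of translates in \(x\) of
\(f(x+|h|)B_t(x,h)\). By the triangle inequality, the right side does not
decrease when \(u_t\) is replaced by this function. By~\eqref{eq:box} we may
then delete \(B_t\), and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:concat}
Let \(1\leq M\leq Y^{1-\eta/2}\) and \(T=\lfloor Y/M\rfloor\). Let
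\(n_1(t),n_2(t),n_3(t)\) be nonzero integers of size \(O(M)\) such that
\begin{equation}\label{eq:spread}
  \Pr(n_j(t)=n)\ll\tau(n)\calL^3/M\qquad(n\neq0).
\end{equation}
If \(f:\Z\to[-1,1]\) is uniform, then, for every \(A\),
\[
  \E_t\norm f_{\lambda(n_1(t);T),\lambda(n_2(t);T),\lambda(n_3(t);T)}
  \ll_A\calL^{-A}.
\]
\end{proposition}

\begin{proof}
Suppose that the average is at least \(\calL^{-A}\). In this proof \(C\) may
depend on \(A\). Say that a measure has \emph{rank} \(r\) if it has the form
\(\lambda(n_j(t_1),\dots,n_j(t_r);T')\), where \(t_1,\dots,t_r\) are distinct
members of a family of independent copies of \(t\), and
\(T\calL^{-C}\leq T'\leq T\). We claim that, for every fixed power of two
\(r\), there is a list \(\boldsymbol\lambda\) of at least three, and boundedly
many, measures of rank \(r\) such that
\begin{equation}\label{eq:claim}
  \E\norm f_{\boldsymbol\lambda}\geq\calL^{-C}.
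\end{equation}

The case \(r=1\) is our assumption. Given the list for \(r\), regard all its
random variables as a single variable \(\mathbf t\), and call its measures
old. We modify the list in steps. At each stage there are several
independent copies of \(\mathbf t\). Each old measure depends on one copy,
each other measure has rank \(2r\) and depends on two, and at least three
measures depend on any given copy.

Choose an old measure, depending on \(\mathbf t_a\), say. Condition on the
other copies, and use~\eqref{eq:recursion} to expand the measures that do not
depend on \(\mathbf t_a\). For a set of conditioned values and shifts of
probability at least \(\calL^{-C}\), the remaining average over
\(\mathbf t_a\) is at least \(\calL^{-C}\). Apply Lemma~\ref{lem:double} there
with one fixed \(\delta\), use nonnegativity elsewhere, and undo the
expansion. This preserves~\eqref{eq:claim}, with a larger \(C\). It replaces
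\(\mathbf t_a\) by two copies, each carrying one old measure fewer than
\(\mathbf t_a\) did, and leaves the old measures on the other copies
unchanged. After boundedly many steps no old measure remains. This proves the
claim.

Now take \(r\geq4/\eta\), and let \(\lambda\) have rank \(r\). Since \(C_1\) is
large, \(\E\widetilde\lambda(0)\) is the probability that a sum of \(r\)
independent copies of \(n_j(t)(g-g')\) vanishes in \(\Z\). Here \(g,g'\) are
uniform on \(\{0,\dots,T'-1\}\). Each copy equals \(0\) with probability
\(1/T'\). By~\eqref{eq:spread}, the rest of its law is a measure \(\varsigma\)
on \(0<|n|\ll MT'\) with \(\varsigma(n)\ll\tau(n)^2\calL^3/(MT')\). Therefore
\[
  \E\widetilde\lambda(0)\leq(T')^{-r}+2^r\sum_n\varsigma(n)^2
  \ll\calL^C/Y .
\]
By~\eqref{eq:dominate} and H\"older's inequality,
\(\E\norm f_{\boldsymbol\lambda}\ll\calL^C\norm f_{U^s(G)}\), where \(s\) is
the length of the list. For large \(Y\) this
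contradicts~\eqref{eq:claim}, since \(f\) is uniform.
\end{proof}

\section{Bilinear sums in a quadratic field}\label{sec:bilinear}

In this section and the next, fix \(i\in\{1,\dots,k\}\). Put
\(D=\ell_0\ell_i\), \(K=\mathbb Q(\sqrt D)\) and \(\calO=\Z[\sqrt D]\). For
\(\alpha\in K\), write \(\alpha=\sx(\alpha)+\sy(\alpha)\sqrt D\), let
\(\overline\alpha\) be its conjugate, and set
\(\norm\alpha=\max\{|\sx(\alpha)|,|\sy(\alpha)|\}\). For \(v=(x,y)\) put
\[
  \xi(v)=\ell_ix+y\sqrt D,\qquad\text{so that}\qquad
  \Nm\xi(v)=24\ell_iQ_i(v).
\]
Let \(\rho(v)=1\) if every prime ideal that divides \(\xi(v)\) but not \(W\) has
norm greater than \(Z\), and let \(\rho(v)=0\) otherwise. We study
\[
  S(H)=\sum_{v\in\calB}H(v)\rho(v)
\]
for real functions \(H\), and write \((f\otimes g)(x,y)=f(x)g(y)\).

\subsection{Reduction to correlations}

Fix ideals \(\mf a\subseteq2\calO_K\subseteq\calO\) representing the ideal
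classes of \(K\). Fix an integer \(c\geq1\) with \(c\mf a^{-1}\subseteq\calO\)
for all of them. Let \(\sv:K\to\mathbb Q^2\) be the inverse of
\(v\mapsto c\,\xi(v)\), and put
\[
  H^*(z)=
  \begin{cases}H(\sv(z)),&\sv(z)\in\calB,\\0,&\text{otherwise}.\end{cases}
\]
For a large constant \(C_2\), let \(\mathcal U_M\) be the set of
\(\alpha\in\calO\) with \(\norm\alpha\leq C_2\sqrt M\) and
\(|\Nm\alpha|\geq M\). Then \(|\mathcal U_M|\asymp M\). If
\(\alpha\in\mathcal U_M\) and \(H^*(\alpha\beta)\neq0\), then
\(\norm\beta\ll Y/\sqrt M\). Define
\[
  \Gamma(\alpha_1,\alpha_2)=\frac M{Y^2}\biggl|\sum_{\beta\in\calO}
  H^*(\alpha_1\beta)H^*(\alpha_2\beta)\biggr|,\qquad
  \Gamma_M=\E_{\alpha_1,\alpha_2\in\mathcal U_M}\Gamma(\alpha_1,\alpha_2).
\]

\begin{lemma}\label{lem:reduction}
Let \(2\leq M_0\leq Y^{\eta/2}\). Let \(\Theta\) be the largest absolute value
of the sum of \(H\) over the points of \(\calB\) in a residue class of
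\(\Z^2\) to a modulus at most \(M_0\). Then
\[
  S(H)\ll M_0^3\,\Theta
  +Y^2\calL^C\max_{M_0\leq M\leq Y^{1-\eta/2}}\Gamma_M^{1/2}.
\]
\end{lemma}

\begin{proof}
We split the Legendre sum as in Harman's sieve~\cite[Chapter~3]{Harman}. Number
the \(O(Z)\) prime ideals that have norm at most \(Z\) and do not divide \(W\).
Then \(\rho(v)=\sum_{\mf d\mid\xi(v)}\mu(\mf d)\), where \(\mf d\) runs over
their square-free products. The condition \(\mf d\mid\xi(v)\) depends only on
\(v\bmod\Nm\mf d\). The terms with \(\Nm\mf d\leq M_0\) thus contribute
\(O(M_0^3\Theta)\).

For any other \(\mf d\), list the prime factors in order and write
\(\mf d=\mf m\mf d'\), where \(\mf m\) is the shortest initial product of norm
greater than \(M_0\). Then \(M_0<\Nm\mf m\leq M_0Z\). The only condition linking
\(\mf m\) and \(\mf d'\) is that the last index in \(\mf m\) is less than the
first index in \(\mf d'\). (We give the unit ideal an index one beyond the end
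of the list.) Fourier inversion in the difference of the two indices separates
this condition, at a cost \(O(\calL)\).

After a dyadic decomposition, it remains to bound sums
\[
  \Sigma=\sum_{\substack{M<\Nm\mf m\leq2M\\ \mf m\mf a\ \mathrm{principal}}}
  a(\mf m)\sum_{\substack{v\in\calB\\ \mf m\mid\xi(v)}}
  b(\xi(v)\mf m^{-1})H(v),
  \qquad |a|\leq1,\quad|b(\mf n)|\leq\tau(\mf n).
\]
For each \(\mf m\), choose a generator \(\alpha\) of \(\mf m\mf a\). After
multiplication by a unit, \(\alpha\in\mathcal U_M\). Put
\(\beta=c\,\xi(v)/\alpha\). The condition \(\mf m\mid\xi(v)\) says that
\(\beta\in c\mf a^{-1}\subseteq\calO\), and
\(\xi(v)\mf m^{-1}=\beta\mf a/c\) depends only on \(\beta\). An ideal has
\(O(\calL)\) generators of size \(O(Y)\). Hence the sum of
\(\tau(\beta\mf a/c)^2\) over \(0<\norm\beta\ll Y/\sqrt M\) is
\(O(Y^2\calL^C/M)\). The Cauchy--Schwarz inequality in \(\beta\) now gives
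\(|\Sigma|^2\ll Y^4\calL^C\Gamma_M\).
\end{proof}

Given \(\alpha_1,\alpha_2\in\mathcal U_M\), we shall shift \(\beta\) in the
directions
\[
  u_1=\overline\alpha_1,\qquad u_2=\sqrt D\,\overline\alpha_1,\qquad
  u_3=\overline\alpha_2,\qquad u_4=\sqrt D\,\overline\alpha_2 .
\]
These shifts preserve \(\sy(\alpha_1\beta)\), \(\sx(\alpha_1\beta)\),
\(\sy(\alpha_2\beta)\) and \(\sx(\alpha_2\beta)\), respectively. In the sum
defining \(\Gamma(\alpha_1,\alpha_2)\) we may replace \(\beta\) by
\(\beta+\sum_sh_su_s\) and average over \(0\leq h_s<T=\lfloor Y/M\rfloor\). The
new \(\beta\) still lies in a box \(\mathcal V\) of side \(\asymp Y/\sqrt M\).

\subsection{Uniform functions of one coordinate}

\begin{proposition}\label{prop:uniform}
Let \(f,g:\Z\to[-1,1]\). If one of them is uniform, then \(S(f\otimes g)\) is
negligible.
\end{proposition}

\begin{proof}
The set \(\calB\) is a product of two progressions, which we absorb into \(f\)
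and \(g\). Thus \(H^*(z)=f^*(\sx(z))g^*(\sy(z))\), where \(f^*,g^*\) are fixed
dilates of \(f,g\). Apply Lemma~\ref{lem:reduction} with \(M_0\) a large fixed
power of \(\calL\). The quantity \(\Theta\) is negligible.

Suppose that \(f\) is uniform. Shift by \(u_1,u_3,u_4\), and
use~\eqref{eq:box} to remove all factors except
\(f^*(\sx(\alpha_1\beta))\). This gives
\[
  \Gamma(\alpha_1,\alpha_2)\leq\frac M{Y^2}\sum_{\beta\in\mathcal V}
  \norm{f^*(\sx(\alpha_1\beta)+n_1h_1+n_2h_3+n_3h_4)}_\square,
\]
where
\[
  n_1=\Nm\alpha_1,\qquad n_2=\sx(\alpha_1\overline\alpha_2),\qquad
  n_3=D\,\sy(\alpha_1\overline\alpha_2).
\]
Let \(g_1\) be the greatest common divisor of the coordinates of \(\alpha_1\).
Its mean over \(\mathcal U_M\) is \(O(\calL)\). The integral kernel of
\(\beta\mapsto\sx(\alpha_1\beta)\) is generated by a vector of length
\(\gg\sqrt M/g_1\), so this map takes each value \(O(g_1Y/M)\) times on
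\(\mathcal V\). By H\"older's inequality,
\[
  \Gamma(\alpha_1,\alpha_2)\ll g_1^{1/8}
  \norm{f^*}_{\lambda(n_1;T),\lambda(n_2;T),\lambda(n_3;T)} .
\]

We check~\eqref{eq:spread} for \(t=(\alpha_1,\alpha_2)\). There are
\(O(\tau(n)\calL)\) elements of \(\mathcal U_M\) of norm \(n\), which settles
\(n_1\). Each of \(n_2,n_3\) is a fixed linear combination of two products of
two coordinates, and each of the four coordinates occurs once. Let \(r(m)\)
count the representations of \(m\) as a product of two integers of size
\(O(\sqrt M)\). By the Cauchy--Schwarz inequality, any value of \(n_2\) or
\(n_3\) is taken at most \(\sum_mr(m)^2\ll M\calL^3\) times. So each value,
including \(0\), has probability \(O(\calL^3/M)\).

When \(n_2n_3=0\) we use the trivial bound \(\Gamma\ll1\). To the other pairs we
apply the Cauchy--Schwarz inequality and Proposition~\ref{prop:concat}. Thus
\(\Gamma_M\ll_A\calL^3/M_0+\calL^{-A}\), which suffices.

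If \(g\) is uniform, we shift by \(u_2,u_3,u_4\) instead. The steps are then
\(\Nm\alpha_1\), \(\sy(\alpha_1\overline\alpha_2)\) and
\(\sx(\alpha_1\overline\alpha_2)\), and the same argument applies.
\end{proof}

\subsection{The large conductors of a sieve weight}

Let \(\calJ\subseteq\{0,1,\dots,k\}\setminus\{i\}\). We write \(\mathbf d\) for a
tuple \((d_j)_{j\in\calJ}\) whose product \(d\) is square-free and coprime to
\(W\). Put
\[
  \one_{\mathbf d}=\prod_{j\in\calJ}\one_{j,d_j},\qquad
  \phi_{\mathbf d}=\prod_{j\in\calJ}\prod_{\vp\mid d_j}
  \Bigl(\one_{j,\vp}-\frac{|E_{j,\vp}|}{\vp^2}\Bigr).
\]
By reduction modulo \(d\), these functions are defined on \(\Z[1/W]^2\). A
\emph{divisor sum of type} \(\calJ\) is a function
\[
  b=\sum_{d\leq Y^{3\theta}}c_{\mathbf d}\one_{\mathbf d},
  \qquad c_{\mathbf d}\ll3^{\om(d)},
\]
with real coefficients. Since the sets \(E_{j,\vp}\) are disjoint, \(w_i\) is a
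divisor sum of type \(\{1,\dots,k\}\setminus\{i\}\), with \(d\leq Y^{2\theta}\).

Write each \(\one_{j,\vp}\) as its mean, which is at most \(2/\vp\), plus a
centred part. This gives
\[
  b=\sum_{d\leq Y^{3\theta}}\widehat c_{\mathbf d}\,\phi_{\mathbf d},
  \qquad \widehat c_{\mathbf d}\ll3^{\om(d)}\calL^C .
\]
Let \(R=\calL^B\), where \(B>0\) is fixed. We write \(b=b^\flat+b^\natural\),
where \(b^\flat\) consists of the terms of the last expansion with \(d\leq R\).
\emph{From now on the exponents \(C\) do not depend on \(B\).}

\begin{lemma}\label{lem:local}
Let \(b\) be a divisor sum of type \(\calJ\), and put
\(P=\prod_{j\in\calJ}Q_j\). Let \(\psi_1,\dots,\psi_n\), with \(n\leq32\), be
linear maps from \(\Z^{n'}\) to \(\Z[1/W]^2\), and let \(\Delta\in\Z\). Suppose
that the following hold modulo each \(\vp\nmid W\).
\begin{enumerate}
\item Each \(\psi_a\) is surjective or has image in the zero set of \(Q_i\).
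\item If \(\vp\nmid\Delta\), then each \(\psi_a\) is surjective, and
\(L\circ\psi_a\), \(L'\circ\psi_{a'}\) are linearly independent whenever
\(a\neq a'\) and \(L,L'\) are linear factors of \(P\) over \(\F_\vp\).
\end{enumerate}
Then the periodic function \(\prod_ab^\natural\circ\psi_a\) has mean value
\(O(\calL^C)\). If \(\Delta\neq0\), its mean value is
\(O(2^{\om(\Delta)}\calL^CR^{-1/2})\).
\end{lemma}

\begin{proof}
Expand the product, and let \(d\) be the least common multiple of the \(n\)
moduli in a term. Then \(d\) is square-free and \(R<d\leq Y\). The terms with a
given \(d\) have total coefficient \(O(C^{\om(d)}\calL^C)\).

The mean of a term is a product of local means over \(\vp\mid d\). The sets
\(E_{j,\vp}\) with \(j\in\calJ\) avoid the zeros of \(Q_i\). Hence, by~(1), each
local mean is \(O(1/\vp)\). Now let \(\vp\nmid\Delta\). If \(\vp\) occurs for
only one \(a\), the local mean is zero. If it occurs for two or more, the local
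mean is \(O(\vp^{-2})\) by~(2). The total is therefore
\[
  \ll\calL^C\sum_{R<d\leq Y}\frac{\mu^2(d)C^{\om(d)}(d,\Delta)}{d^2}.
\]
This is always \(O(\calL^C)\). For \(\Delta\neq0\), insert the factor
\((d/R)^{1/2}\) and use
\(\prod_{\vp\mid\Delta}(1+C\vp^{-1/2})\ll2^{\om(\Delta)}\).
\end{proof}

The expansion above has total coefficient at most \(Y^{96\theta+o(1)}\), and each
term has period at most \(Y^{96\theta}\). So the average of
\(\prod_ab^\natural\circ\psi_a\) over a box with all sides \(\gg Y^{\eta/2}\)
differs from its mean value by \(O(Y^{-\eta/4})\).

\begin{proposition}\label{prop:conductor}
We have \(S(H)\ll Y^2\calL^CR^{-1/6400}\) in each of the following cases.
\begin{enumerate}
\item[(a)] \(H=(f\otimes g)\,w_i^\natural\), where \(f,g:\Z\to[-1,1]\) are
arbitrary.
\item[(b)] \(H=b^\natural\), where \(b\) is a divisor sum of type
\(\{0,\dots,k\}\setminus\{i\}\).
\end{enumerate}
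\end{proposition}

\begin{proof}
By Lemma~\ref{lem:reduction} with \(M_0=R^{1/100}\), it is enough to prove
\begin{equation}\label{eq:targets}
  \Theta\ll Y^2\calL^CR^{-1/8},\qquad
  \Gamma_M^{16}\ll\calL^C(R^{-1/2}+M^{-1/2}).
\end{equation}

Let \(P\) be as in Lemma~\ref{lem:local}, and let \(P^*\) be a fixed multiple of
\(P\circ\sv\) with integer coefficients. Let \(\Delta_0(\alpha_1,\alpha_2)\) be
\(\Nm(\alpha_1\alpha_2)\) times the resultant of the binary forms
\(\beta\mapsto P^*(\alpha_1\beta)\) and \(\beta\mapsto P^*(\alpha_2\beta)\).

This is a nonzero polynomial in the four coordinates of \(\alpha_1,\alpha_2\). To
see this, extend scalars to \(\mathbb C\). Since \(P\) is coprime to \(Q_i\), the
zeros of \(P^*(z)\) correspond to finitely many values of \(z/\overline z\), none
equal to \(0\) or \(\infty\). Multiplication by \(\alpha\) scales this ratio by
\(\alpha/\overline\alpha\). For generic \(\alpha_1,\alpha_2\) the two forms thus
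have no common zero.

We use two standard facts about a fixed nonzero integer polynomial \(\Delta\) on
\(\mathcal U_M^2\):
\begin{equation}\label{eq:poly}
  \Pr(\Delta=0)\ll M^{-1/2},\qquad
  \E\,2^{\om(\Delta)}\one_{\Delta\neq0}\ll\calL^C .
\end{equation}
For the second, apply van der Corput's inequality
\(\tau(n)\ll_\delta\sum_{d\mid n,\,d\leq n^\delta}\tau(d)^{C_\delta}\)
\cite{Landreau} to the radical of \(\Delta\). The zeros of \(\Delta\) modulo a
square-free \(d\) have density \(O(C^{\om(d)}/d)\), and the bound follows.

\smallskip\noindent\emph{Case} (a). Absorb \(\calB\), and any further residue
class, into \(f\) and \(g\). By~\eqref{eq:box}, \((\Theta/Y^2)^4\) is bounded by
a constant times the average of \(\prod_\om w_i^\natural(x^{\om_1},y^{\om_2})\)
over \(x^0,x^1,y^0,y^1\in[1,4Y]\). As \(0\notin\calJ\), every linear factor of
\(P\) involves both \(x\) and \(y\). Lemma~\ref{lem:local} therefore applies with
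\(\Delta=1\), and gives the first bound in~\eqref{eq:targets}.

For the second, shift \(\beta\) by \(u_1,\dots,u_4\), and remove the four factors
coming from \(f\) and \(g\) by~\eqref{eq:box}. H\"older's inequality gives
\[
  \Gamma(\alpha_1,\alpha_2)^{16}\ll
  \E_{\beta\in\mathcal V}\E_{h^0,h^1}\prod_{a=1}^2\prod_{\om\in\{0,1\}^4}
  w_i^\natural(\psi_{a,\om}),
  \quad
  \psi_{a,\om}=\sv\Bigl(\alpha_a\bigl(\beta+\sum_sh_s^{\om_s}u_s\bigr)\Bigr).
\]
We apply Lemma~\ref{lem:local} to these \(32\) maps, with
\[
  \Delta=\Delta_0\prod_{a=1}^2\prod_{s=1}^4P^*(\alpha_au_s).
\]
This is a nonzero polynomial, since \(P\) has no nontrivial rational zero.

If \(\vp\nmid\Nm\alpha_a\), then \(\psi_{a,\om}\) is surjective modulo \(\vp\).
Otherwise its image consists of zeros of \(Q_i\). This verifies~(1). To
verify~(2), let \(\vp\nmid\Delta\) and consider \(L\circ\psi_{a,\om}\) and
\(L'\circ\psi_{a',\om'}\). If \(a\neq a'\), their parts in \(\beta\) are already
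independent, because the resultant is nonzero. If \(a=a'\), choose \(s\) with
\(\om_s\neq\om_s'\). The variable \(h_s^{\om_s}\) has the nonzero coefficient
\(L(\sv(\alpha_au_s))\) in the first form. It is absent from the second form,
which is itself nonzero. Thus~(2) holds. Averaging the conclusion of the lemma
by means of~\eqref{eq:poly} proves the second bound in~\eqref{eq:targets}.

\smallskip\noindent\emph{Case} (b). Consider a class to a modulus
\(d'\leq M_0\). Every square-free \(d>R\) has a prime factor not dividing \(d'\),
so \(\phi_{\mathbf d}\) has mean zero on each class modulo \(d'W\). Hence
\(\Theta\ll Y^{1+7\theta}\).

The conditions \(\sv(\alpha_1\beta),\sv(\alpha_2\beta)\in\calB\) restrict
\(\beta\) to a convex region of diameter \(O(Y/\sqrt M)\), and to certain classes
modulo \(c\ell_iW\). This modulus is coprime to every \(d\). Summing over complete
periods, we find that \(\Gamma(\alpha_1,\alpha_2)\ll|\mathfrak M|+Y^{-1/3}\),
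where \(\mathfrak M\) is the mean value of
\(b^\natural(\sv(\alpha_1\beta))\,b^\natural(\sv(\alpha_2\beta))\). As in
case~(a), Lemma~\ref{lem:local} applies, now with \(\Delta=\Delta_0\).
By~\eqref{eq:poly}, \(\Gamma_M\ll\calL^C(R^{-1/2}+M^{-1/2})\), which
implies~\eqref{eq:targets}.
\end{proof}

\section{Prime values and the main term}\label{sec:main}

\subsection{Small conductors}

We need Mitsui's prime number theorem~\cite{Mitsui} in the following form. It is
the main theorem of Kai~\cite{Kai}, with the exceptional term absorbed by Siegel's
bound. Fix \(A>0\) and a nonzero ideal \(\mf a\). Let \(\mathcal C\) be a convex
subset of \(\{z\in K\otimes\mathbb R:\norm z\leq U\}\), let
\(\Nm\mf q\leq(\log U)^A\), and let \(z_1\) generate the \(\calO_K\)-module
\(\mf a/\mf q\mf a\). Then
\begin{equation}\label{eq:mitsui}
  \sum_{\substack{z\in\mathcal C\cap(z_1+\mf q\mf a)\\
  z\mf a^{-1}\ \mathrm{prime}}}\log\Nm(z\mf a^{-1})
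  =\frac{\operatorname{vol}\mathcal C}{\operatorname{covol}(\mf q\mf a)}
  \cdot\frac{\Nm\mf q}{\varphi_K(\mf q)\operatorname{Res}_{s=1}\zeta_K}
  +O\!\left(\frac{U^2}{(\log U)^A}\right).
\end{equation}

Let \(\E_i\) denote expectation when the residues \(v\bmod\vp\), for
\(\vp\nmid W\), are independent and uniform on \(\{v\in\F_\vp^2:Q_i(v)\neq0\}\).

\begin{lemma}\label{lem:small}
Let \(d\leq R\) be square-free and coprime to \(W\). If \(|H|\leq1\) and \(H\) is
periodic modulo \(d\), then \(S(H)-S(1)\E_iH\) is negligible. Moreover,
\begin{equation}\label{eq:S1}
  S(1)\geq(1+o(1))\frac{Y^2}{2W^2\kappa_{Q_i}\calL}.
\end{equation}
\end{lemma}

\begin{proof}
Let \(v\equiv(x_0,1)\pmod W\). The part of the ideal \((\xi(v))\) above \(W\) has
norm \(24\ell_i\), which divides \(W\). It therefore equals \(\mf c=(\xi(v),W)\)
and does not depend on \(v\). Write \((\xi(v))=\mf c\mf b\), so that
\(\Nm\mf b=|Q_i(v)|\). For \(v\in\calB\), we have \(\rho(v)=1\) exactly when
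\(\mf b\) is prime or is a product of two prime ideals of norm greater than \(Z\).

Fix a class \(v_1\bmod d\). If \((Q_i(v_1),d)>1\), then \(\rho\) vanishes on it.
Suppose that \((Q_i(v_1),d)=1\), and put \(\mf q=(2\ell_idW)\). Since
\(2\ell_i\calO_K\subseteq\xi(\Z^2)\), the map \(\xi\) carries the corresponding
class modulo \(dW\) onto a union of cosets of \(\mf q\mf c\). Each of them
generates \(\mf c/\mf q\mf c\), and their number does not depend on \(v_1\).

Apply~\eqref{eq:mitsui} to each coset. We remove the logarithmic weight by cutting
the region into squares of side \(Y\calL^{-A'}\), with \(A'\) large. The number of
\(v\in\calB\) in our class with \(\mf b\) prime is then independent of \(v_1\), up
to a negligible error. For \(d=1\) the second factor in~\eqref{eq:mitsui} is
\(1/\kappa_{Q_i}\). Since \(\log\Nm\mf b\sim2\calL\), this proves~\eqref{eq:S1}.

Next we count ordered factorizations \(\mf b=\mf p_1\mf p_2\). The case
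\(\mf p_1=\mf p_2\) contributes \(O(Y\calL)\). Fix \(\mf p_1\) with
\(Z<\Nm\mf p_1\ll Y^2/Z\). Each of our cosets meets \(\mf c\mf p_1\) in a single
generating coset of \(\mf q\mf c\mf p_1\). The condition \(\Nm\mf p_2>Z\) reads
\(Q_i(v)>Z\Nm\mf p_1\), and defines a convex region in \(x>0\). Write
\(\mf c\mf p_1=\alpha\mf a\), where \(\mf a\) is one of the fixed class
representatives and both conjugates of \(\alpha\) have size
\(\asymp(\Nm\mf p_1)^{1/2}\). After division by \(\alpha\), we can
apply~\eqref{eq:mitsui} with \(U\asymp Y(\Nm\mf p_1)^{-1/2}\gg Y^{1/3}\). The main
term is again independent of \(v_1\). The error is
\(O_A(Y^2\calL^{-A}/\Nm\mf p_1)\), and its sum over \(\mf p_1\) is negligible.

Thus all classes with \((Q_i(v_1),d)=1\) contribute equally to \(S(1)\), up to
negligible errors. This proves the first assertion.
\end{proof}

\subsection{The weighted count}

\begin{proof}[Proof of Proposition~\ref{prop:primes}]
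We write \(\approx\) for equality up to \(o(V)\). Recall that
\(V\gg Y^2\calL^{-k-3}\), and take the exponent \(B\) in \(R=\calL^B\)
sufficiently large.

We first replace the two prime variables by their model. The functions \(\Lambda\)
and \(\Lambda^\sharp\) are \(O(\calL)\) on \([1,4Y]\). By
Proposition~\ref{prop:conductor}(a),
\[
  S\bigl((\Lambda\otimes\Lambda-\Lambda^\sharp\otimes\Lambda^\sharp)
  w_i^\natural\bigr)\approx0.
\]
The same holds with \(w_i^\flat\) in place of \(w_i^\natural\). Indeed,
\(w_i^\flat\) is a combination of indicators of residue classes, with total
coefficient \(\calL^{O_B(1)}\). On each class, Lemma~\ref{lem:leng} and
Proposition~\ref{prop:uniform} apply, after normalization, to
\((\Lambda-\Lambda^\sharp)\otimes\Lambda\) and to
\(\Lambda^\sharp\otimes(\Lambda-\Lambda^\sharp)\).

Put \(\chi=\prod_{\vp<z_0,\,\vp\nmid W}(1-\one_{0,\vp})\). If \(v\in\calB\) and
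\(\rho(v)=1\), then no prime below \(z_0\) divides both \(x\) and \(y\). Hence
\(\Lambda^\sharp(x)\Lambda^\sharp(y)=\gamma^2\chi(v)\), and we have shown that
\begin{equation}\label{eq:model}
  S\bigl((\Lambda\otimes\Lambda)w_i\bigr)\approx\gamma^2S(\chi w_i).
\end{equation}

Next we truncate \(\chi\). Let \(n_0=\lceil\calL^{1/2}\rceil\), and let \(d_0\) run
over the square-free products of primes \(\vp<z_0\) not dividing \(W\). By the
Bonferroni inequalities, the function
\(\chi'=\sum_{\om(d_0)<n_0}\mu(d_0)\one_{0,d_0}\) satisfies
\[
  |\chi-\chi'|\leq\sum_{\om(d_0)=n_0}\one_{0,d_0}.
\]
All these \(d_0\) are at most \(z_0^{n_0}=Y^{o(1)}\). Expand \(w_i\), and use the
disjointness of the sets \(E_{j,\vp}\). The average of \(|\chi-\chi'|w_i\), either
over \([1,4Y]^2\) or under \(\E_i\), is then
\[
  \ll\calL^C\frac{(C\log\calL)^{n_0}}{n_0!}\ll_A\calL^{-A}.
\]

The function \(b=\chi'w_i\) is a divisor sum of type
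\(\{0,\dots,k\}\setminus\{i\}\). For \(j\neq i\) we have
\(\E_i\one_{j,\vp}=|E_{j,\vp}|/\vp^2+O(\vp^{-2})\). It follows that
\(\E_i\phi_{\mathbf d}\ll C^{\om(d)}d^{-2}\), and so
\(\E_ib^\natural\ll\calL^CR^{-1/2}\). Proposition~\ref{prop:conductor}(b) and
Lemma~\ref{lem:small} now give
\begin{equation}\label{eq:chain}
\begin{split}
  \gamma^2S(\chi w_i)&\approx\gamma^2S(b)\approx\gamma^2S(b^\flat)\\
  &\approx\gamma^2S(1)\E_ib^\flat\approx\gamma^2S(1)\E_i(\chi w_i).
\end{split}
\end{equation}

Since \(\E_i\one_{0,\vp}=2/\vp+O(\vp^{-2})\), we have
\(\gamma^2\E_i\chi=(1+o(1))(\kappa_x\kappa_y)^{-1}\). Conditioning on \(\chi=1\)
preserves the independence of the primes and the other hypotheses of
Lemma~\ref{lem:mean}. Therefore
\[
  \gamma^2\E_i(\chi w_i)=\frac{J_i+o(1)}{\kappa_x\kappa_y}
  \prod_{\substack{1\leq j\leq k\\ j\neq i}}\frac1{\kappa_{Q_j}\calL}.
\]
Together with \eqref{eq:S1}, \eqref{eq:model} and~\eqref{eq:chain}, this yields
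\(S((\Lambda\otimes\Lambda)w_i)\geq(J_i/2+o(1))\calL^2V\). Proper prime powers
contribute at most \(Y^{3/2+o(1)}\). Hence
\[
  \sum_{(p,q)\in\calP}\rho(p,q)w_i(p,q)\geq\Bigl(\frac{J_i}2+o(1)\Bigr)V.
\]

It remains to remove the composite values. Let \((p,q)\in\calP\) and
\(\rho(p,q)=1\). A prime \(r\mid Q_i(p,q)\) does not divide \(pqW\), so it splits
in \(K\), and a prime ideal of norm \(r\) divides \(\xi(p,q)\). Thus \(r>Z\), and in
particular \(\nu(Q_i(p,q))=1\). If \(Q_i(p,q)\) is composite, its least prime factor
lies in \((Z,Y\calL]\). By~\eqref{eq:gap}, such pairs contribute at most
\((J_i/4+o(1))V\). For the remaining pairs \(Q_i(p,q)\) is prime and \(w_i=w\).
\end{proof}

\section{Completion of the proof}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:product}]
Let \(X\) be large. Choose \(Y\asymp X^{1/3}\) so that \(4YQ_i(v)\leq X\) for all
\(v\in\calB\) and \(1\leq i\leq k\). For \((p,q)\in\calP\) write \(r_i=Q_i(p,q)\), and
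let \(n(p,q)\) be the number of primes among \(r_1,\dots,r_k\).
Proposition~\ref{prop:primes}, \eqref{eq:total} and~\eqref{eq:ratio} give
\[
  \sum_{(p,q)\in\calP}(n(p,q)-1)\,w(p,q)\geq(c_0^2I+o(1))V.
\]
Consequently
\begin{equation}\label{eq:two}
  \sum_{\substack{(p,q)\in\calP\\ n(p,q)\geq2}}w(p,q)
  \geq\Bigl(\frac{c_0^2I}{k}+o(1)\Bigr)V.
\end{equation}

Suppose that~\eqref{eq:count} fails for every \(a=m\ell_i\). For each such \(a\),
choose a sign \(\sigma(a)\) with \(\mathcal N_{-\sigma(a)}(a;X)<X^{2/3-\eps}\). Call
\((p,q)\) irregular if, for some \(m\in\calM\) and some prime \(r_i\),
\[
  \sigma(m\ell_0)\Kl(m\ell_0;pr_i)<0\qquad\text{or}\qquad
  \sigma(m\ell_i)\Kl(m\ell_i;qr_i)<0.
\]
Given \(i\), either of the moduli \(pr_i\), \(qr_i\) determines \((p,q)\). There are
thus \(O(Y^{2-3\eps})\) irregular pairs, and their total weight is \(o(V)\).

Let \((p,q)\) be any other pair, and suppose that \(r_i\) and \(r_j\) are prime, with
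\(i<j\). Apply Lemma~\ref{lem:sign} to \(i\) and to \(j\), and multiply the results.
The factor at \(p\) appears twice. Hence~\eqref{eq:prescribed} holds with
\(\epsilon_m=\sigma(m\ell_i)\sigma(m\ell_j)\). By Proposition~\ref{prop:signs}, the left
side of~\eqref{eq:two} is at most
\[
  \biggl(\binom k2 2^{1-k}c_0^2I+o(1)\biggr)V.
\]
There are only finitely many choices of signs, so the error term is uniform in them.
Since \(2^k>k^3\) for \(k\geq10\), this contradicts~\eqref{eq:two} when \(X\) is large.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that \(N\) is large. Let \(\mathcal E\) be the set of \(0<|a|\leq N\) for
which~\eqref{eq:count} fails. Only finitely many of the product sets in
Theorem~\ref{thm:product} lie in \([-N,N]\). So, for \(X\) large in terms of \(N\) and
\(\eps\), the set \(\mathcal E\) contains none of them. We bound its size by the method
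that Erd\H os~\cite{Erdos} used for multiplicative Sidon sets.

Put \(t=3k\) and \(z=(\log N)^t\). At most \(N^{1-1/t+o(1)}\) integers
\(0<|a|\leq N\) have no prime factor greater than \(z\). Any other \(a\) can be written
as \(m\ell\), where \(\ell\) is a prime in an interval \((P,2P]\) with \(P=2^jz\leq N\),
and \(|m|\leq N/P\).

Fix \(P\) and the class of \(\ell\) modulo \(W_0\), and join \(\ell\) to \(m\) when
\(m\ell\in\mathcal E\). This bipartite graph contains no \(K_{t,t}\). Its parts have at
most \(n_1\asymp P/\log P\) and \(n_2=2N/P\) vertices. By the
K\H ov\'ari--S\'os--Tur\'an theorem~\cite{KST}, the number of its edges is
\[
  \ll\frac{n_1n_2}{\min\{n_1,n_2\}^{1/t}}
  \ll\frac N{P^{1/t}}+\frac N{\log P}\Bigl(\frac PN\Bigr)^{1/t}.
\]
Summing over \(P\) and the classes modulo \(W_0\), we obtain
\(|\mathcal E|\ll N/\log N\), with an absolute constant. This is the second assertion of
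the theorem.

Finally, take \(\eps=1/3\). If one of the signs occurs only finitely often for some
\(0<|a|\leq N\), then \(a\in\mathcal E\) for all large \(X\). The first assertion
follows.
\end{proof}

\end{document}
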